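\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\name}[1]{{\bf #1}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calv}{\mathcal{V}}

\begin{document}

\title[Flags of subtrees and elimination trees]{Trees are determined by their flags of subtrees and by their elimination trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The vertices of a nestohedron are indexed by rooted trees, which for a graph associahedron are the elimination trees of the graph. Gruji\'c asked how far the underlying building set can be recovered from these trees once their labels are erased. We answer this question for the building sets of trees: every tree is determined, among all connected graphs, by the multiset of its unlabeled elimination trees. For a connected complement of a tree, the same multiset records exactly the degree sequence.

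The positive answer comes from a stronger result. A tree is determined by the flag $f$-vector of its lattice of subtrees, and even by a polynomial in six variables that counts chains of three subtrees. The polynomial that counts single subtrees is known not to suffice. As another consequence, the part of Stanley's chromatic symmetric function contributed by the orientations with one source is a complete invariant of trees.
\end{abstract}

\subjclass[2020]{05C60, 05E05, 05C05, 05C31, 06A07}

\keywords{quasi-symmetric function, $P$-partition, flag $f$-vector, subtree polynomial, elimination tree, graph associahedron}

\maketitle

\tableofcontents

\section{Introduction}

This paper shows that three enumerative invariants of an unrooted tree, arising from polytopes, from lattices and from $P$-partitions, each determine the tree up to isomorphism.

\subsection{Invariants of rooted and of unrooted trees}

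Stanley~\cite{St95} asked whether the chromatic symmetric function $X_T$ distinguishes trees, and the question is still open. For rooted trees, many statements of this kind are theorems. Rooted trees are distinguished by the greedoid polynomial of Gordon and McMahon~\cite{GM}, by related polynomials in two variables~\cite{Bu,CG,Liu}, by their $P$-partition generating functions~\cite{HT,Zh} and by a rooted version of $X_T$~\cite{LWa}. The usual reason is that the invariant factors over the children of the root, so that unique factorization applies.

An invariant defined by a sum over an unrooted tree has no such factorization, and the outcome can be different. Chaudhary and Gordon~\cite{CG} conjectured that counting subtrees by their numbers of vertices and leaves distinguishes unrooted trees. Eisenstat and Gordon~\cite{EG} disproved this. The finer generalized degree polynomial also fails~\cite{AMWZ,LT}. Complete invariants of unrooted trees have been obtained by multiplying rooted polynomials~\cite{Liu} and from colorings by Kneser graphs~\cite{Ni}.

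Billera, Jia and Reiner~\cite{BJR} attached a quasi-symmetric function to every generalized permutohedron, in such a way that graphic zonotopes give chromatic symmetric functions. Gruji\'c~\cite{Gr} studied this function for the nestohedron of a building set $B$. He observed that it depends only on the multiset of unlabeled rooted trees that index the vertices of the nestohedron, and he asked to what extent this multiset determines $B$~\cite[Section~5]{Gr}. When $B$ consists of the connected vertex sets of a graph $\Gamma$, it is the multiset $\calt(\Gamma)$ of unlabeled elimination trees of $\Gamma$.

For a tree $T$, we place $\calt(T)$ at the start of the following diagram, in which an arrow means that one invariant is a linear function of the other.
\begin{equation}\label{eq:diag}
\begin{split}
\xymatrix{
\calt(T)\ar[r] & E_T\ar[r]\ar@{<->}[d] & \Theta_T\ar[r] & G_T\\
& \sum_{v\in T}K_{(T,v)}\ar@{<->}[r] & X^{(1)}_T &
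}
\end{split}
\end{equation}
Here $E_T$ is Ehrenborg's flag quasi-symmetric function~\cite{Eh} of the lattice of subtrees, and $K_{(T,v)}$ is the $P$-partition generating function of $T$ rooted at $v$. The function $X_T^{(1)}$ is the part of $X_T$ coming from the orientations with exactly one source. The polynomial $\Theta_T$ counts chains of three subtrees, while $G_T$ counts single subtrees and is a form of the polynomial of Chaudhary and Gordon.

Our main result is that every invariant in diagram~\eqref{eq:diag} other than $G_T$ distinguishes all trees. This settles Gruji\'c's question for trees. It also gives an unrooted counterpart of the theorem of Hasebe and Tsujie~\cite{HT}, and shows that the conjecture of Chaudhary and Gordon becomes true when subtrees are replaced by short chains of subtrees. We do not answer Gruji\'c's question for all building sets. Nor do we decide whether $X_T$, or the quasi-symmetric function of the graph associahedron of $T$, distinguishes trees.

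\subsection{Outline of the paper}

Section~\ref{sec:poly} introduces $G_T$, $\Theta_T$ and the polynomial $\Pi_A$ of a rooted tree $A$, and recalls why $\Pi_A$ determines $A$.

In Section~\ref{sec:rel} we construct the arrows of diagram~\eqref{eq:diag}. We then state the main result (Theorem~\ref{thm:main}) and reduce it to two statements about $\Theta_T$. We also show that the hypothesis of being a tree cannot be dropped, by finding exactly what $\calt(\Gamma)$ records when the complement of $\Gamma$ has girth at least five (Proposition~\ref{prop:compl}).

The two remaining statements correspond to the number of largest branches at a centroid. If there is one such branch, then its edge cuts $T$ into two rooted trees $A$ and $A'$. In Section~\ref{sec:one}, a signed count of chains that vanishes on disconnected forests telescopes to $\Pi_A+\Pi_{A'}$. The product $\Pi_A\Pi_{A'}$ follows, and with it the tree (Theorem~\ref{thm:one}).

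If there are several largest branches, then inclusion and exclusion over these branches turns $G$ into a product. In Section~\ref{sec:several} we show that $\Theta_T$ determines this product, and that its factors vanishing at the origin describe all the smaller branches. The largest branches are then recovered from their elementary symmetric functions (Theorem~\ref{thm:several}).

\smallskip

\noindent
{\bf Notations.} Graphs are finite and simple, and a set of vertices is identified with the subgraph that it induces. We write $|F|$ for the number of vertices and $c(F)$ for the number of components of a graph $F$, with $c(\emptyset)=0$. A connected graph is nonempty. For a positive integer $r$, let $[r]=\{1,\ldots,r\}$.

\section{Polynomials of subtrees and of flags of subtrees}\label{sec:poly}

In this section we define the polynomials used for reconstruction and collect their basic properties.

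A \name{subtree} of a tree $T$ is a connected set $S$ of vertices. Each component of $T\setminus S$ is joined to $S$ by exactly one edge, and we root the component at its end of that edge. Thus $T\setminus S$ is a rooted forest, and $c(T\setminus S)$ is the number of edges leaving $S$.

The two components obtained by deleting an edge $e$ from $T$ are called \name{sides} of $T$. When a root is needed, a side is rooted at its end of $e$. The sides are exactly the subtrees $S$ with $c(T\setminus S)=1$.

\begin{defn}
The \name{subtree polynomial} and the \name{flag polynomial} of a tree $T$ are
\begin{align*}
G_T:=\sum_{S\subseteq T}x^{|S|}y^{c(T\setminus S)},\qquad
\Theta_T:=\sum_{T=S_0\supseteq S_1\supseteq S_2\supseteq S_3}\ \prod_{i=1}^3x_i^{|S_i|}y_i^{c(S_{i-1}\setminus S_i)},
\end{align*}
where $S,S_1,S_2,S_3$ range over subtrees.
\end{defn}

\begin{remark}
Expand $y^{c(T\setminus S)}$ as the sum of $(y-1)^{|N|}$ over the sets $N$ of neighbors of $S$ outside $S$, and collect terms by $U=S\cup N$. A subtree $U$ with at least three vertices and with $\ell$ leaves contributes $x^{|U|-\ell}(x+y-1)^{\ell}$, while the contribution of the smaller subtrees depends only on $|T|$. Hence the pairs of trees in~\cite{EG} have equal polynomials $G_T$.
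\end{remark}

Let $\calv$ be the $\QQ$-vector space whose basis is the set of isomorphism classes of unrooted trees. Extend $T\mapsto G_T$ to a linear map $G:\calv\to\QQ[x,y]$, and define linear operators on $\calv$ by
\begin{align*}
R_{k,d}T:=\sum_{|S|=k,\ c(T\setminus S)=d}S,
\end{align*}
the sum being over subtrees of $T$. In particular, $R_{k,1}T$ is the sum of the sides of size $k$.

\begin{lemma}\label{lem:extract}
The polynomial $\Theta_T$ determines $|T|$, the number of sides of each size, and the polynomials $G_T$, $G(R_{k,d}T)$ and $G(R_{k',d'}R_{k,d}T)$ for all $k,d,k',d'$.
\end{lemma}

\begin{proof}
The degree of $\Theta_T$ in $x_1$ is $|T|$. The coefficient of $x_1^ky_1^dx_2^{k'}y_2^{d'}$ is $G(R_{k',d'}R_{k,d}T)$, written in the variables $x_3,y_3$. Since $R_{m,0}$ fixes every tree with $m$ vertices, these coefficients include $G(R_{k,d}T)$ and $G_T$. The number of sides of size $k$ is the coefficient of $x^k$ in $G(R_{k,1}T)$.
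\end{proof}

For a rooted tree $A$, define
\begin{align*}
\Pi_A=\Pi_A(x,y):=\sum_{S}x^{|S|}y^{c(A\setminus S)},
\end{align*}
where $S$ ranges over the subtrees that contain the root. The polynomial $y+\Pi_A$ is known to distinguish rooted trees~\cite{Bu}, by an argument that goes back to~\cite{GM}; see also~\cite{Liu}. We include the short proof, since we will need the factors themselves.

\begin{lemma}\label{lem:rooted}
Let $A$ be a rooted tree, and let $C_1,\ldots,C_d$ be the rooted trees obtained by deleting its root.
\begin{enumerate}[(a)]
\item\label{it:rec} $\Pi_A=x\prod_{i=1}^d(y+\Pi_{C_i})$.
\item\label{it:perc} $\Pi_A(1-y,y)=1-y$.
\item\label{it:irr} The polynomial $y+\Pi_A$ is monic in $x$, vanishes at $(0,0)$ and is irreducible in $\QQ[x,y]$.
\item\label{it:compl} $\Pi_A$ determines the rooted tree $A$ up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
A subtree containing the root either misses $C_i$, which contributes $y$, or meets it in a subtree containing the root of $C_i$. This gives~\ref{it:rec}, and~\ref{it:perc} follows by induction.

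The term $S=A$ of $\Pi_A$ is $x^{|A|}$. Every other term has smaller degree in $x$ and is divisible by $xy$. So $y+\Pi_A$, as a polynomial in $x$ over $\QQ[y]$, is monic and satisfies Eisenstein's criterion at the prime $y$. This proves~\ref{it:irr}.

By~\ref{it:rec},~\ref{it:irr} and unique factorization, $\Pi_A$ determines the multiset of the $\Pi_{C_i}$. Hence~\ref{it:compl} follows by induction on $|A|$.
\end{proof}

\begin{lemma}\label{lem:edge}
If $A$ and $A'$ are the two sides of an edge of $T$, then
\begin{align}\label{eq:edge}
G_T=G_A+G_{A'}+(y-1)(\Pi_A+\Pi_{A'})+\Pi_A\Pi_{A'}.
\end{align}
\end{lemma}

\begin{proof}
The subtrees of $A$ that avoid its root contribute $G_A-\Pi_A$ to $G_T$. Those that contain its root have one more edge leaving them in $T$ than in $A$, so they contribute $y\Pi_A$. The same holds for $A'$. The subtrees that contain both roots contribute $\Pi_A\Pi_{A'}$.
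\end{proof}

As in the work of Loebl and Sereni~\cite{LS}, our reconstruction is organized around a centroid. Let $T$ be a tree with $n\geq 2$ vertices. By a classical theorem of Jordan, there is a vertex $o$, called a \name{centroid}, such that every component of $T\setminus\{o\}$ has at most $n/2$ vertices. Fix such a vertex. The components of $T\setminus\{o\}$ are the \name{branches} of $T$, and the sides that do not contain $o$ are its \name{limbs}. Every limb lies in a branch, and every side is a limb or the complement of a limb. Let $b=b(T)$ be the largest size of a branch, and let $r=r(T)$ be the number of branches of that size.

\begin{lemma}\label{lem:br}
The polynomial $\Theta_T$ determines $b(T)$ and $r(T)$.
\end{lemma}

\begin{proof}
A limb has at most $b\leq n/2$ vertices, with equality only for the largest branches. The complement of a limb has at least $n-b$ vertices. So $b$ is the largest integer $k\leq n/2$ for which $T$ has a side of size $k$. If $b=n/2$, then $r=1$. Otherwise $r$ is the number of sides of size $b$. Now apply Lemma~\ref{lem:extract}.
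\end{proof}

\section{Relationship among the invariants}\label{sec:rel}

In this section we construct the arrows of diagram~\eqref{eq:diag} and state the main theorem. For background on quasi-symmetric functions and $P$-partitions, see~\cite{Ge,EC1,EC2}.

\subsection{Flag quasi-symmetric functions and $P$-partitions}

The algebra $\QSym$ of quasi-symmetric functions over $\QQ$ has the monomial basis
$$M_\alpha=\sum_{i_1<\cdots<i_\ell}z_{i_1}^{\alpha_1}\cdots z_{i_\ell}^{\alpha_\ell},$$
indexed by the compositions $\alpha=(\alpha_1,\ldots,\alpha_\ell)$, with $M_\emptyset=1$. We write $|\alpha|$ for the sum of the parts of $\alpha$ and $\alpha\cdot\beta$ for concatenation.

For a connected graph $\Gamma$, let $f_\alpha(\Gamma)$ be the number of chains $U_1\subsetneq\cdots\subsetneq U_\ell=\Gamma$ of connected vertex sets with $|U_i|=\alpha_1+\cdots+\alpha_i$ for all $i$. The \name{flag quasi-symmetric function} of $\Gamma$ is
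$$E_\Gamma:=\sum_\alpha f_\alpha(\Gamma)M_\alpha.$$
For a tree $T$, the subtrees and the empty set form a graded lattice, and the numbers $f_\alpha(T)$ are its flag $f$-vector.

An \name{ideal} of a rooted forest $F$ is a set of vertices that contains the parent of each of its elements other than the roots. Regarding the roots as minimal elements, the $P$-partition generating function of $F$ is
$$K_F=\sum_{\emptyset=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_\ell=F}M_{(|I_1\setminus I_0|,\ldots,|I_\ell\setminus I_{\ell-1}|)},$$
the sum being over chains of ideals. We will use repeatedly that, for a subtree $S$ of $T$, the map $U\mapsto U\setminus S$ is a bijection from the subtrees containing $S$ to the ideals of $T\setminus S$.

A proper coloring $\kappa$ of $T$ by positive integers orients each edge toward its larger color. Let $X_T^{(j)}$ be the sum of $\prod_v z_{\kappa(v)}$ over the proper colorings whose orientation has exactly $j$ sources, so that $X_T=\sum_{j\geq1}X_T^{(j)}$.

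\begin{prop}\label{prop:rootings}
For a tree $T$, each of $E_T$, $\sum_{v\in T}K_{(T,v)}$ and $X_T^{(1)}$ determines the other two linearly.
\end{prop}

\begin{proof}
A chain $U_1\subsetneq\cdots\subsetneq U_\ell=T$ of subtrees consists of ideals of $(T,v)$ if and only if $v\in U_1$. Thus
$$\sum_{v\in T}K_{(T,v)}=\sum_\alpha\alpha_1f_\alpha(T)M_\alpha.$$
The orientations of $T$ with one source are the orientations away from a vertex $v$. So $X_T^{(1)}$ is the sum over $v$ of the strict $P$-partition generating functions of $(T,v)$. The linear involution of $\QSym$ that complements descent sets in the fundamental basis exchanges the strict and the ordinary generating function of every poset~\cite[Section~7.19]{EC2}. This completes the proof.
\end{proof}

The number of minimal elements of a poset can be extracted linearly from its $P$-partition generating function. Liu and Weselcouch~\cite{LW} use this fact together with the deconcatenation coproduct, and we do the same. Define a linear map $\chi_y:\QSym\to\QQ[y]$ by $\chi_y(1):=1$ and
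$$\chi_y(M_{(\alpha_1,\ldots,\alpha_\ell)}):=(-1)^\ell(1-y)^{|\alpha|}+(-1)^{\ell-1}(1-y)^{|\alpha|-\alpha_\ell}\qquad(\ell\geq1).$$

\begin{lemma}\label{lem:chi}
For every rooted forest $F$, we have $\chi_y(K_F)=y^{c(F)}$.
\end{lemma}

\begin{proof}
We may assume that $F\neq\emptyset$. Let $\mu$ be the M\"obius function of the lattice of ideals of $F$. By Hall's theorem, $\mu(\emptyset,I)$ is the sum of $(-1)^j$ over the chains $\emptyset=I_0\subsetneq\cdots\subsetneq I_j=I$. It equals $(-1)^{|I|}$ if $I$ consists of roots, and $0$ otherwise~\cite[Sections~3.8 and~3.9]{EC1}. In $\chi_y(K_F)$, collect the first terms of the definition by $I=I_\ell=F$ and the second terms by $I=I_{\ell-1}$. This gives
\[\chi_y(K_F)=\sum_I\mu(\emptyset,I)(1-y)^{|I|}=\bigl(1-(1-y)\bigr)^{c(F)}.\qedhere\]
\end{proof}

\begin{prop}\label{prop:theta}
There is a linear map $\theta$ on $\QSym$ such that $\theta(E_T)=\Theta_T$ for every tree $T$.
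\end{prop}

\begin{proof}
Define
$$\theta(M_\alpha):=\sum_{\alpha=(m)\cdot\beta\cdot\gamma\cdot\delta}x_3^{m}\,x_2^{m+|\beta|}\,x_1^{m+|\beta|+|\gamma|}\,\chi_{y_3}(M_\beta)\chi_{y_2}(M_\gamma)\chi_{y_1}(M_\delta),$$
where $m\geq 1$ and $\beta,\gamma,\delta$ may be empty. For a chain of subtrees counted by $f_\alpha(T)$, such a factorization of $\alpha$ selects members $S_3\subseteq S_2\subseteq S_1$ of the chain, with $S_3$ its smallest member. Once these are fixed, the rest of the chain consists of arbitrary chains of ideals in the rooted forests $S_2\setminus S_3$, $S_1\setminus S_2$ and $T\setminus S_1$. Hence
$$\theta(E_T)=\sum_{T=S_0\supseteq S_1\supseteq S_2\supseteq S_3}\ \prod_{i=1}^3x_i^{|S_i|}\chi_{y_i}(K_{S_{i-1}\setminus S_i}),$$
which is $\Theta_T$ by Lemma~\ref{lem:chi}.
\end{proof}

\subsection{Elimination trees}

An \name{elimination tree} of a connected graph $\Gamma$ is a rooted tree on the vertices of $\Gamma$, built recursively. Choose a vertex $v$ as the root, and attach to it an elimination tree of each component of $\Gamma\setminus\{v\}$. These are the $B$-trees of the building set of connected vertex sets of $\Gamma$, and they index the vertices of the graph associahedron~\cite{Gr,PRW}. Let $\calt(\Gamma)$ be the multiset of their isomorphism classes as rooted trees.

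A \name{linear extension} of an elimination tree is an ordering of its vertices in which every vertex precedes its parent.

\begin{prop}\label{prop:elim}
For a connected graph $\Gamma$, the multiset $\calt(\Gamma)$ determines $E_\Gamma$ linearly.
\end{prop}

\begin{proof}
Every ordering $v_1,\ldots,v_n$ of the vertices is a linear extension of exactly one elimination tree $Q$, since the root must be $v_n$ and the same applies within each component of $\Gamma\setminus\{v_n\}$. By construction, a vertex together with its descendants in $Q$ is connected in $\Gamma$, and every edge of $\Gamma$ joins a vertex to one of its ancestors. The set $W_k=\{v_1,\ldots,v_k\}$ is closed under taking descendants. So it is connected in $\Gamma$ if and only if it consists of one vertex and its descendants. This condition refers only to $Q$ and to the linear extension.

The number of orderings for which all the sets $W_{\alpha_1+\cdots+\alpha_i}$ are connected is $\alpha_1!\cdots\alpha_\ell!\,f_\alpha(\Gamma)$. It is therefore a sum, over the elimination trees $Q$, of a number that depends only on $\alpha$ and on the isomorphism class of $Q$.
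\end{proof}

\subsection{Completeness of the invariants}

We can now state the main result.

\begin{theorem}\label{thm:main}
For trees $T$ and $T'$, the following are equivalent.
\begin{enumerate}[(a)]
\item\label{m:iso} $T$ and $T'$ are isomorphic.
\item\label{m:elim} $\calt(T)=\calt(T')$.
\item\label{m:flag} $E_T=E_{T'}$, that is, the lattices of subtrees have the same flag $f$-vector.
\item\label{m:root} $\sum_{v\in T}K_{(T,v)}=\sum_{v\in T'}K_{(T',v)}$.
\item\label{m:src} $X_T^{(1)}=X_{T'}^{(1)}$.
\item\label{m:theta} $\Theta_T=\Theta_{T'}$.
\end{enumerate}
Moreover, a connected graph $\Gamma$ with $\calt(\Gamma)=\calt(T)$ or $E_\Gamma=E_T$ is isomorphic to $T$.
\end{theorem}

\begin{proof}
Clearly~\ref{m:iso} implies~\ref{m:elim}, and~\ref{m:elim} implies~\ref{m:flag} by Proposition~\ref{prop:elim}. The statements~\ref{m:flag},~\ref{m:root} and~\ref{m:src} are equivalent by Proposition~\ref{prop:rootings}, and they imply~\ref{m:theta} by Proposition~\ref{prop:theta}.

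Assume~\ref{m:theta}. Then $|T|=|T'|$, and we may suppose that this size is at least $2$. By Lemma~\ref{lem:br}, the two trees have the same $b$ and the same $r$. They are isomorphic by Theorem~\ref{thm:one} if $r=1$, and by Theorem~\ref{thm:several} if $r\geq2$. These two theorems are proved in Sections~\ref{sec:one} and~\ref{sec:several}.

For the last statement, we have $E_\Gamma=E_T$ in either case by Proposition~\ref{prop:elim}. The degree of $E_\Gamma$ is the number $n$ of vertices, and for $n\geq3$ the number of edges is $f_{(2,n-2)}(\Gamma)$. So $\Gamma$ is a tree, and the first part applies.
\end{proof}

Outside the class of trees, the answer to Gruji\'c's question can be very different. The next proposition applies in particular to the complement of any tree other than a star.

\begin{prop}\label{prop:compl}
Let $\Gamma$ and $\Gamma'$ be connected graphs whose complements have no cycles of length $3$ or $4$. Then $\calt(\Gamma)=\calt(\Gamma')$ if and only if $\Gamma$ and $\Gamma'$ have the same degree sequence.
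\end{prop}

\begin{proof}
We may assume that both graphs have $n\geq3$ vertices. Let $H$ be the complement of $\Gamma$, and let $d_v\leq n-2$ be the degree of $v$ in $H$. A set $W$ with $|W|\geq2$ is disconnected in $\Gamma$ if and only if $H$ contains a complete bipartite graph with vertex set $W$. By the hypothesis on cycles, this happens exactly when $W$ induces a star in $H$. In that case $W$ induces in $\Gamma$ the disjoint union of a vertex and a clique.

Given an ordering of the vertices, let $m$ be the largest size of a disconnected initial segment, with $m=1$ if there is none. Then $m<n$. The corresponding elimination tree is a chain of $n-m$ vertices, whose lowest vertex carries a single vertex and a chain of $m-1$ vertices. So its isomorphism class depends only on $m$.

An initial segment that induces a star in $H$ is the largest such segment if and only if the next vertex is not adjacent in $H$ to its center. For a star with two vertices, both are regarded as centers. Hence the number of orderings with a given value of $m$ is
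\begin{align*}
&m!\,(n-m-1)!\sum_v\binom{d_v}{m-1}(n-1-d_v)&&\text{if }3\leq m<n,\\
&2(n-3)!\sum_{uv\in E(H)}(n-d_u-d_v)=(n-3)!\sum_vd_v(n-2d_v)&&\text{if }m=2,
\end{align*}
and the remaining orderings have $m=1$. The multiplicity of a rooted tree in $\calt(\Gamma)$ is the number of orderings that produce it, divided by its number of linear extensions. Thus $\calt(\Gamma)$ depends only on the degree sequence.

Conversely, by Proposition~\ref{prop:elim}, $\calt(\Gamma)$ determines the number of disconnected sets of each size $m$. This number is $\frac12\sum_vd_v$ for $m=2$ and $\sum_v\binom{d_v}{m-1}$ for $m\geq3$. Together with $n$, these sums determine the degree sequence.
\end{proof}

The flag quasi-symmetric function already fails on graphs that are very close to trees.

\begin{exam}
Let $H$ be the tree with $14$ vertices obtained from an edge $v_1v_2$ by joining each $v_i$ to two new vertices $w_{i1},w_{i2}$, and joining each $w_{ij}$ to two new leaves. Obtain $\Gamma$ from $H$ by joining the two leaves at $w_{11}$ and the two leaves at $w_{12}$. Obtain $\Gamma'$ by doing so at $w_{11}$ and $w_{21}$. These graphs are not isomorphic, since their triangles lie at different distances. In each of them, the connected vertex sets are the subtrees of $H$ and the two new edges. A chain has at most one new edge as a member, and the automorphisms of $H$ permute the $w_{ij}$ transitively. Hence $E_\Gamma=E_{\Gamma'}$.
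\end{exam}

\section{A telescoping sum and trees with one largest branch}\label{sec:one}

In this section we prove that $\Theta_T$ determines $T$ when $r(T)=1$. In view of Eq.~\eqref{eq:edge}, the main task is to find the sum $\Pi_A+\Pi_{A'}$.

For a vertex $v$ of a rooted forest $F$, let $F_v$ be the rooted tree formed by $v$ and its descendants, and let $h(v)$ be the number of proper ancestors of $v$. Define
\begin{align}\label{eq:lambda}
\lambda(F):=\sum_{\substack{I\subseteq I'\\ c(I'\setminus I)=1}}(1-y)^{|I|-c(I)}(-y)^{c(I)}\,x^{|I'\setminus I|}\,y^{c(F\setminus I')},
\end{align}
where $I$ and $I'$ range over the ideals of $F$. In the language of Hopf algebras, this is the standard construction of conjugating an infinitesimal character by a character, here $F\mapsto y^{c(F)}$. We compute it directly.

\begin{lemma}\label{lem:lambda}
If $c(F)\neq1$, then $\lambda(F)=0$. For a rooted tree $A$, we have
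\begin{align}\label{eq:lambdatree}
\lambda(A)=\Pi_A-y\sum_{h(v)\geq1}(1-y)^{h(v)-1}\Pi_{A_v}.
\end{align}
\end{lemma}

\begin{proof}
Collect the terms of Eq.~\eqref{eq:lambda} by the vertex $v$ of the connected set $I'\setminus I$ for which $h(v)$ is smallest. For a given $v$, the set $I'\setminus I$ is an arbitrary subtree of $F_v$ containing $v$. Independently, $I$ is an arbitrary ideal of $F\setminus F_v$ containing all proper ancestors of $v$. The components of $F\setminus I'$ are those of $F_v\setminus I'$ and those of $F\setminus(F_v\cup I)$. Therefore $\lambda(F)=\sum_va_v\Pi_{F_v}$, where
$$a_v=\sum_I(1-y)^{|I|-c(I)}(-y)^{c(I)}y^{c(F\setminus(F_v\cup I))}.$$

This sum factors over the components of $F$. By Lemma~\ref{lem:rooted}\ref{it:perc}, a component $C$ that does not contain $v$ contributes the factor
$$y+\frac{-y}{1-y}\,\Pi_C(1-y,y)=0.$$
This proves the first statement, the case $F=\emptyset$ being trivial.

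Now let $F=A$ be a tree. If $v$ is the root, then $a_v=1$. Otherwise $I$ is connected, and the $h(v)$ proper ancestors of $v$ contribute $-y(1-y)^{h(v)-1}$. After $A_v$ and these ancestors are deleted, each remaining component $C$ contributes $y+\Pi_C(1-y,y)=1$. This proves Eq.~\eqref{eq:lambdatree}.
\end{proof}

\begin{lemma}\label{lem:tele}
For every rooted tree $A$, we have
$$\Pi_A=\lambda(A)+y\sum_{h(u)\geq1}\lambda(A_u).$$
\end{lemma}

\begin{proof}
Substitute Eq.~\eqref{eq:lambdatree} into the right-hand side. The term $\Pi_A$ occurs once. Let $v$ be a vertex with $h=h(v)\geq1$. The term $\Pi_{A_v}$ arises from $\lambda(A)$, from $u=v$, and from the $h-1$ proper ancestors $u$ of $v$ other than the root. Its coefficient is
\[-y(1-y)^{h-1}+y-y^2\sum_{i=1}^{h-1}(1-y)^{i-1}=0.\qedhere\]
\end{proof}

For a tree $T$ with $n$ vertices and for $1\leq k<n$, let $\Lambda_k(T)$ be the sum of $\lambda(A)$ over the rooted sides $A$ of size $k$.

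\begin{prop}\label{prop:Lambda}
The polynomial $\Theta_T$ determines $\Lambda_k(T)$ for $1\leq k<n$.
\end{prop}

\begin{proof}
By the first statement of Lemma~\ref{lem:lambda}, $\Lambda_k(T)$ is the sum of $\lambda(T\setminus S_3)$ over all subtrees $S_3$ of size $n-k$. In Eq.~\eqref{eq:lambda}, put $S_2=S_3\cup I$ and $S_1=S_3\cup I'$. We obtain
$$\Lambda_k(T)=\sum(1-y)^{|S_2|-|S_3|-c(S_2\setminus S_3)}(-y)^{c(S_2\setminus S_3)}\,x^{|S_1|-|S_2|}\,y^{c(T\setminus S_1)},$$
summed over the subtrees $S_1\supseteq S_2\supseteq S_3$ with $|S_3|=n-k$ and $c(S_1\setminus S_2)=1$. The summand and the conditions involve only the six numbers recorded by $\Theta_T$.
\end{proof}

\begin{theorem}\label{thm:one}
If $r(T)=1$, then $\Theta_T$ determines $T$ up to isomorphism.
\end{theorem}

\begin{proof}
The numbers $n=|T|$ and $b$ are known by Lemmas~\ref{lem:extract} and~\ref{lem:br}. Let $A$ be the largest branch and let $A'=T\setminus A$, so that $A'$ is rooted at the centroid $o$.

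The limbs other than $A$ are exactly the trees $A_u$ and $A'_u$ with $u$ different from the two roots. They have fewer than $b$ vertices, and their complements have more than $n-b$ vertices. Hence these limbs are exactly the sides of size less than $b$, while $A$ and $A'$ are exactly the sides of size $k$ with $b\leq k\leq n-b$. This includes the case $b=n/2$. By Lemma~\ref{lem:tele},
\begin{align*}
\Pi_A+\Pi_{A'}=\sum_{k=b}^{n-b}\Lambda_k(T)+y\sum_{k=1}^{b-1}\Lambda_k(T).
\end{align*}
We also have
$$G_A+G_{A'}=\sum_{k=b}^{n-b}G(R_{k,1}T).$$
By Proposition~\ref{prop:Lambda} and Lemma~\ref{lem:extract}, these two sums and $G_T$ are determined by $\Theta_T$. Then Eq.~\eqref{eq:edge} determines $\Pi_A\Pi_{A'}$.

The sum and the product determine the unordered pair $\{\Pi_A,\Pi_{A'}\}$ in the field $\QQ(x,y)$. By Lemma~\ref{lem:rooted}\ref{it:compl}, this pair determines the two rooted trees, and $T$ is obtained by joining their roots.
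\end{proof}

\begin{exam}
Let $T$ be the path with four vertices, so that $b=2$. Then $\Lambda_1(T)=2x$ and $\Lambda_2(T)=2x^2$, which gives $\Pi_A+\Pi_{A'}=2x^2+2xy$. Further,
$$G_T=x^4+2x^3y+x^2(y^2+2y)+x(2y^2+2y),\qquad G_A+G_{A'}=2x^2+4xy.$$
Eq.~\eqref{eq:edge} gives $\Pi_A\Pi_{A'}=(x^2+xy)^2$. So both sides have the polynomial $x(y+x)$ of the rooted tree with two vertices.
\end{exam}

\section{Inclusion-exclusion and trees with several largest branches}\label{sec:several}

In this section we complete the proof of Theorem~\ref{thm:main} by treating the case $r=r(T)\geq2$.

Let $B_1,\ldots,B_r$ be the branches of size $b$. For $J\subseteq[r]$, put
$$T_J:=T\setminus\bigcup_{j\notin J}B_j,$$
rooted at the centroid $o$. Let $m:=|T_\emptyset|=n-rb\geq1$, and define
$$\Sigma_i:=\sum_{|J|=i}T_J\in\calv\qquad(0\leq i\leq r).$$

\begin{lemma}\label{lem:prune}
We have
\begin{align*}
\Sigma_i=R_{m+ib,\,r-i}T\quad(1\leq i\leq r),\qquad r\Sigma_0=R_{m,1}\Sigma_1-R_{m,1}T.
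\end{align*}
Consequently, $\Theta_T$ determines $G(\Sigma_i)$ for $0\leq i\leq r$.
\end{lemma}

\begin{proof}
Let $i\geq1$. A subtree with $m+ib>b$ vertices does not lie in a branch, so it contains $o$, and the components of its complement are limbs. These have $(r-i)b$ vertices in total, and each has at most $b$. Hence there are $r-i$ of them if and only if all of them are largest branches. This proves the first formula.

Next consider the sides of size $m$ in $T_{\{j\}}$, a tree with $m+b$ vertices. Such a side that contains $o$ is the complement of a limb of size $b$, so it is $T_\emptyset$. Such a side that does not contain $o$ is a limb of $T$. It lies in $B_j$, because the limbs inside $T_\emptyset$ have fewer than $m$ vertices. For the same reason, every limb of $T$ of size $m$ lies in exactly one $B_j$. Thus
$$R_{m,1}\Sigma_1=r\Sigma_0+L,$$
where $L$ is the sum of the limbs of $T$ of size $m$. A side of $T$ containing $o$ has at least $n-b$ vertices, and $n-b>m$ since $r\geq2$. Hence $L=R_{m,1}T$, which proves the second formula.

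The last statement follows from Lemmas~\ref{lem:extract} and~\ref{lem:br}.
\end{proof}

Write
$$\Pi_0:=\Pi_{T_\emptyset},\qquad\psi_j:=\Pi_{B_j}+y-1\quad(j\in[r]),$$
and let $e_k$ be the $k$-th elementary symmetric function of $\psi_1,\ldots,\psi_r$.

\begin{prop}\label{prop:ie}
For $2\leq k\leq r$, we have
\begin{align}\label{eq:ek}
\Pi_0\,e_k=\sum_{i=0}^k(-1)^{k-i}\binom{r-i}{k-i}G(\Sigma_i).
\end{align}
Moreover,
\begin{align}\label{eq:e1}
(\Pi_0+y-1)\,e_1=G(\Sigma_1)-rG(\Sigma_0)-G(R_{b,1}T)+r(y-1)^2.
\end{align}
\end{prop}

\begin{proof}
A subtree of $T_J$ that avoids $o$ has the same edges leaving it in $T_J$ as in $T$. Let $g_0$ be the contribution to $G_T$ of the subtrees inside $T_\emptyset\setminus\{o\}$, and let $g_j$ be that of the subtrees inside $B_j$. Since $y+\Pi_{B_j}=1+\psi_j$, Lemma~\ref{lem:rooted}\ref{it:rec} gives
$$G_{T_J}=g_0+\sum_{j\in J}g_j+\Pi_0\prod_{j\in J}(1+\psi_j).$$
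When $|J|\geq2$, the alternating sum over the subsets of $J$ cancels $g_0$ and every $g_j$, so that
$$\sum_{I\subseteq J}(-1)^{|J\setminus I|}G_{T_I}=\Pi_0\prod_{j\in J}\psi_j.$$
Summing over the sets $J$ of size $k$ gives Eq.~\eqref{eq:ek}.

Applying Eq.~\eqref{eq:edge} to the edge of $T_{\{j\}}$ between $o$ and $B_j$, we find
$$(\Pi_0+y-1)\,\psi_j=G_{T_{\{j\}}}-G_{T_\emptyset}-G_{B_j}+(y-1)^2.$$
Since $b<n/2$, we have $R_{b,1}T=B_1+\cdots+B_r$. Summing over $j$ gives Eq.~\eqref{eq:e1}.
\end{proof}

\begin{theorem}\label{thm:several}
If $r(T)\geq2$, then $\Theta_T$ determines $T$ up to isomorphism.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:extract} and~\ref{lem:prune}, the right-hand sides of Eqs.~\eqref{eq:ek} and~\eqref{eq:e1} are determined by $\Theta_T$. Taking $k=r$ in Eq.~\eqref{eq:ek}, we obtain the polynomial
$$\Pi_0\,\psi_1\cdots\psi_r.$$
It is monic in $x$, so it has a unique factorization into irreducible polynomials of $\QQ[x,y]$ that are monic in $x$. By Lemma~\ref{lem:rooted}\ref{it:rec} and~\ref{it:irr}, every irreducible factor of $\Pi_0$ vanishes at $(0,0)$. No factor of any $\psi_j$ vanishes there, since $\psi_j(0,0)=-1$. Hence $\Pi_0$ is the product, with multiplicities, of the irreducible factors that vanish at $(0,0)$. So $\Pi_0$ is determined.

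Both $\Pi_0$ and $\Pi_0+y-1$ are nonzero, so Eqs.~\eqref{eq:ek} and~\eqref{eq:e1} now determine $e_1,\ldots,e_r$. These determine the multiset $\{\psi_1,\ldots,\psi_r\}$ in the field $\QQ(x,y)$, and hence the polynomial
$$\Pi_{(T,o)}=\Pi_0\prod_{j=1}^r(1+\psi_j).$$
By Lemma~\ref{lem:rooted}\ref{it:compl}, this polynomial determines $T$.
\end{proof}

\end{document}
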